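\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\conv}{{\rm conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bare corners and the failure of convexity]{Bare corners and the failure of convexity \\ in a planar thermal insulation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

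\begin{document}

\begin{abstract}
A body kept at constant temperature is wrapped in an insulator which loses heat by convection, and whose shape minimizes the sum of heat loss and material cost. In the Dirichlet limit of this model, the optimal insulator of a convex body is convex. We show that in the convective model this is false already in the plane: for suitable values of the parameters it fails for every triangle, and for some uniformly convex bodies with analytic boundary. The proof rests on two properties of minimizers that hold in every dimension: a sharp convex hull property, and the fact that sharp corners are left uncovered.\\

\textsc{Keywords:} thermal insulation, Robin boundary condition, free boundary problems, convexity, convex hull property.\\

\textsc{AMS Math Subject Classification (2020):} 35R35 (primary), 49Q10, 49Q20.
\end{abstract}

\maketitle

\section{Introduction}

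We study the shape of minimizers in the {\bf thermal insulation problem} of Caffarelli and Kriventsov \cite{CK}; see also \cite{BL,BG}. A conductor $\Om\subset\R^n$ is held at temperature $1$, and one looks for a set $A\supset\Om$ and a temperature $u$ on $A$, with $u=1$ on $\Om$, that minimize
\begin{equation}\label{classical}
\int_A|\nabla u|^2+h\int_{\pa A}u^2\,d\H^{n-1}+C_0\,|A\setminus\Om|\,.
\end{equation}
The first two terms measure the heat lost to the environment, with $h>0$ the convection coefficient, and $C_0>0$ is the price of the insulating material. Existence and regularity are studied in \cite{CK,BL,BG,K,LM1}. Much less is known about the geometry of minimizers. Labourie and Milakis \cite{LM2} give conditions under which it is optimal not to insulate at all, or to wrap a ball in a concentric ball. Bucur, Nahon, Nitsch and Trombetti \cite{BNNT} obtain concentric balls when the conductor is optimized as well. Layers of vanishing thickness are studied in \cite{ACNT}.

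\medskip

As $h\to\infty$, \eqref{classical} formally turns into the Alt--Caffarelli functional \cite{AC}, whose critical points solve the exterior Bernoulli problem. A classical theorem states that the solution of that problem around a convex body is convex \cite{T,H,HS}. This raises a basic question about \eqref{classical}, to which we know of no answer in the literature:
\begin{center}
{\it Is the optimal insulator of a convex conductor convex?}
\end{center}
We show that the answer is negative, already in the plane. In informal terms, our results are the following:
\begin{enumerate}
\item[(i)] the insulator stays within distance $1/\sqrt{C_0}-1/h$ of the convex hull of the conductor, and this distance is optimal (Theorem \ref{thm hull});
\item[(ii)] unless $\sqrt{C_0}/h$ is small, sufficiently sharp corners of the conductor are left {\bf bare}, whatever its size (Theorem \ref{thm corner});
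\item[(iii)] if $C_0=h^2/4$ and $\Om\subset\R^2$ is any triangle with $h\,\diam(\Om)\ge530$, then no optimal insulator of $\Om$ is convex (Theorem \ref{thm main} and Corollary \ref{cor triangle}). The same happens for an open set of convex conductors, and so for some with analytic boundary and positive curvature (Theorem \ref{thm smooth}).
\end{enumerate}
Statements (i) and (ii) come from a maximum principle and a calibration inequality. For (iii), we estimate in two ways the angle at which a convex insulator would leave a bare corner, and find that the two estimates are incompatible.

\medskip

Section \ref{section statements} contains the precise formulation of the problem and of our results. We prove (i), (ii) and the polygonal case of (iii) in sections \ref{section hull}, \ref{section corner} and \ref{section main}, and pass to smooth conductors in section \ref{section smooth}.

\section{Statements}\label{section statements}

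\subsection{Notation} We work in $\R^n$, $n\ge2$. The closure, the convex hull and the Lebesgue measure of a set $E$ are $\cl(E)$, $\conv(E)$ and $|E|$, and $B_r$ is the open ball of radius $r$ about the origin. We follow \cite{AFP} for functions of bounded variation. If $u\in SBV(\R^n)$, then $Du$ is the sum of an absolutely continuous part, with density $\nabla u$, and of a part concentrated on the {\bf jump set} $J_u$, with density $(u^+-u^-)\,\nu_u$ with respect to $\H^{n-1}$. Here $\nu_u$ is a unit normal to $J_u$, and $u^\pm$ are the traces of $u$ on the two sides of $J_u$.

\subsection{The thermal insulation problem} A {\bf conductor} is a bounded open set $\Om\subset\R^n$ with Lipschitz boundary. Dilating by the factor $h$ we reduce \eqref{classical} to the case
\[
h=1\,,\qquad C_0=\beta^2\,,
\]
where $\beta$ equals $\sqrt{C_0}/h$ in the original units. We use this normalization from now on, and assume $0<\beta<1$. As in \cite{CK}, the pair $(A,u)$ is identified with the function $u\,1_A$, and the problem is posed as
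\begin{equation}\label{problem}
m(\Om):=\inf\Big\{\F_\Om(u)\,:\,u\in SBV(\R^n)\,,\ 0\le u\le1\,,\ \mbox{$u=1$ a.e.\ in $\Om$}\Big\}\,,
\end{equation}
where
\[
\F_\Om(u):=\int_{\R^n}|\nabla u|^2+\int_{J_u}\big((u^+)^2+(u^-)^2\big)\,d\H^{n-1}+\beta^2\,\big|\{u>0\}\setminus\Om\big|\,.
\]
We need only the following part of the existing theory.

\begin{theorem}[Existence, see {\cite[Theorem 4.2, Corollary 3.3]{CK}} and \cite{BL,BG}]\label{thm existence}
For every conductor $\Om$, the infimum in \eqref{problem} is attained, and every minimizer has compact support.
\end{theorem}

The insulator described by a minimizer $u$ is the set $\{u>0\}\setminus\cl(J_u)$; see \cite{CK,K}. The convexity of this set is expressed by the next definition.

\begin{definition}\label{def convex}
A pair $(A,u)$ is a {\bf convex minimizer} for $\Om$ if $A\supset\Om$ is a bounded open convex set, $u\in H^1(A)$ is positive a.e.\ in $A$, and $u\,1_A$ is a minimizer of \eqref{problem}. In this case
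\begin{equation}\label{convex energy}
m(\Om)=\int_A|\nabla u|^2+\int_{\pa A}u^2\,d\H^{n-1}+\beta^2\,|A\setminus\Om|\,.
\end{equation}
\end{definition}

Three constants will appear throughout. A flat layer of thickness $t\ge0$ has energy $(1+t)^{-1}+\beta^2\,t$ per unit area. The {\bf optimal thickness} and the corresponding energy are
\begin{equation}\label{d sigma}
d:=\frac1\beta-1\,,\qquad\sigma:=\min_{t\ge0}\Big\{\frac1{1+t}+\beta^2\,t\Big\}=2\,\beta-\beta^2\,.
\end{equation}
When $\beta>\beta_0:=(3-\sqrt5)/2=0.3819\ldots$, that is, when $(1-\beta)^2<\beta$, we also define an angle $\gamma\in(0,\pi/2)$ by
\begin{equation}\label{gamma}
\sin\gamma=1-\frac{(1-\beta)^2}\beta\,.
\end{equation}

\subsection{Main results} Our main theorem concerns planar polygons.

\begin{theorem}[Failure of convexity]\label{thm main}
Let $\beta\in(\beta_0,1)$ and let $\Om\subset\R^2$ be an open convex polygon. Suppose that $\Om$ has a vertex with interior angle at most $2\,\gamma$, and that one of the sides meeting there has length $L$, where
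\begin{equation}\label{hp L}
\sigma+\frac{2\,\pi\,(1-\beta)}L<\frac1{\sqrt{2-\beta^2}}\,.
\end{equation}
Then there is no convex minimizer for $\Om$.
\end{theorem}

Condition \eqref{hp L} holds for large $L$ as soon as $\sigma^2(2-\beta^2)<1$. This quantity is increasing in $\beta$ on $(0,3/5)$, and it reaches $1$ at a value $\beta_1\in(0.507,0.508)$. Thus Theorem \ref{thm main} gives counterexamples for every $\beta\in(\beta_0,\beta_1)$. For $\beta=1/2$ we have $2\,\gamma=\pi/3$, and \eqref{hp L} reads $3/4+\pi/L<2/\sqrt7$, which is true for $L\ge530$. The smallest angle of a triangle is at most $\pi/3$ and is adjacent to a longest side. Going back to the original units, we obtain:

\begin{corollary}\label{cor triangle}
If $\Om$ is a triangle, $C_0=h^2/4$ and $h\,\diam(\Om)\ge530$, then no optimal insulator of $\Om$ is convex.
\end{corollary}

\begin{remark}[Prescribed amount of insulation]
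Let $\Om$ be as in Theorem \ref{thm main}, let $u$ minimize \eqref{problem}, and set $V=|\{u>0\}\setminus\Om|$. Any competitor with least heat loss among those using at most the amount $V$ of material is again a minimizer of \eqref{problem}. Hence convexity also fails for the volume-constrained problem.
\end{remark}

We deduce Theorem \ref{thm main} from two confinement results. Both hold in every dimension and for every minimizer, with no convexity or regularity assumption on the insulator.

\begin{theorem}[Convex hull property]\label{thm hull}
Let $\Om\subset\R^n$ be a conductor, let $u$ be a minimizer of \eqref{problem}, and set $\rho(x)=\dist(x,\conv(\Om))$. Then
\[
u\le1-\beta\,\rho\quad\mbox{a.e.\ in $\{\rho\le d\}$}\,,\qquad u=0\quad\mbox{a.e.\ in $\{\rho>d\}$}\,.
\]
\end{theorem}

The constant $d$ cannot be lowered; see Remark \ref{rmk sharp}.

\begin{theorem}[Sharp corners are left bare]\label{thm corner}
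Let $\beta\in(\beta_0,1)$, and let $\Om\subset\R^n$ be a conductor contained in the wedge of opening $2\,\gamma$
\[
W:=\big\{x\in\R^n\,:\,x_1\,\sin\gamma>|x_2|\,\cos\gamma\big\}\,.
\]
Then every minimizer of \eqref{problem} vanishes a.e.\ in the half-space $\{x_1<0\}$.
\end{theorem}

The geometric idea behind Theorem \ref{thm main} is the following. On a smooth arc of $\pa A$ away from $\Om$, a planar minimizer satisfies the Robin condition $\pa_\nu u=-u$ and the free boundary condition
\[
u^2\,\kappa=u^2-(\pa_\tau u)^2-\beta^2\,,
\]
where $\kappa$ is the curvature of $\pa A$ and $\pa_\tau$ is the tangential derivative; see \cite{K}. By Theorem \ref{thm corner}, $\pa A$ passes through the sharp vertex of $\Om$, where it forms an angle $\alpha<\pi/2$ with the long side. The Dirichlet and Robin conditions force $|\pa_\tau u|$ to approach $\tan\alpha$ at the vertex, so that $\kappa\ge0$ requires $\tan^2\alpha\le1-\beta^2$. On the other hand, a conservation law along the long side shows that $\cos\alpha$ is at most $\sigma$, up to an error of order $1/L$. For $\beta=1/2$ and $L\to\infty$ the two conditions become $\tan^2\alpha\le3/4$ and $\tan^2\alpha\ge7/9$, a contradiction. In the proof we work only with the weak form of the free boundary condition, so that no regularity theory is needed.

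\begin{remark}
The argument rules out convex minimizers, but it does not describe the actual ones. It also leaves open whether all planar optimal insulators of convex conductors are convex when $\beta\ge\beta_1$.
\end{remark}

\section{Proof of Theorem \ref{thm hull}}\label{section hull}

Throughout this section $u$ is a minimizer of \eqref{problem}. The first lemma gives a condition under which it pays to remove all the material lying outside a given set. It is a calibration argument in the sense of \cite{ABD}, close in spirit to the criteria for the minimality of $1_\Om$ in \cite{LM2}.

\begin{lemma}\label{lemma cut}
Let $D\subset\R^n$ be an open set with $C^1$ boundary and outer unit normal $\nu_D$, such that $\cl(\Om)\subset D$ and $\H^{n-1}(J_u\cap\pa D)=0$. Let $Z\in C^1(\R^n;\R^n)$ satisfy $|Z|\le1$ in $\R^n$ and $Z=\nu_D$ on $\pa D$. If
\begin{equation}\label{cut hp}
u^2\,(1-\Div Z)<\beta^2\qquad\mbox{a.e.\ in $U:=\R^n\setminus\cl(D)$}\,,
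\end{equation}
then $u=0$ a.e.\ in $U$.
\end{lemma}

\begin{proof}
The function $u\,1_D$ is admissible in \eqref{problem}, so that
\begin{align*}
0\ge\F_\Om(u)-\F_\Om(u\,1_D)={}&\int_U|\nabla u|^2+\int_{J_u\cap U}\big((u^+)^2+(u^-)^2\big)\,d\H^{n-1}\\
&+\beta^2\,|U\cap\{u>0\}|-\int_{\pa D}u^2\,d\H^{n-1}\,.
\end{align*}
Since $u^2\in SBV(\R^n)$ has compact support, we can apply the Gauss--Green formula to $u^2Z$ in $U$. Using $|Z|\le1$ and $2\,u\,|\nabla u|\le|\nabla u|^2+u^2$, we get
\begin{align*}
\int_{\pa D}u^2\,d\H^{n-1}&=-\int_U\big(u^2\,\Div Z+2\,u\,\nabla u\cdot Z\big)-\int_{J_u\cap U}\big((u^+)^2-(u^-)^2\big)\,Z\cdot\nu_u\,d\H^{n-1}\\
&\le\int_U\big(|\nabla u|^2+u^2\,(1-\Div Z)\big)+\int_{J_u\cap U}\big((u^+)^2+(u^-)^2\big)\,d\H^{n-1}\,.
\end{align*}
Together, the two inequalities give
\[
\int_{U\cap\{u>0\}}\big(\beta^2-u^2\,(1-\Div Z)\big)\le0\,,
\]
and \eqref{cut hp} implies $|U\cap\{u>0\}|=0$.
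\end{proof}

The second lemma is a weak maximum principle, comparing $u$ with the temperature of a flat layer.

\begin{lemma}\label{lemma affine}
Let $y:\R^n\to\R$ be an affine function with $|\nabla y|=1$ and $y\le0$ on $\Om$. If $T>0$ and $u=0$ a.e.\ in $\{y>T\}$, then
\[
u\le1-\frac y{1+T}\qquad\mbox{a.e.\ in $\{y\le T\}$}\,.
\]
\end{lemma}

\begin{proof}
Set $a=1/(1+T)$, $w=\max\{1-a\,y,0\}$, $v=\min\{u,w\}$ and $\phi=u-v$. We have $w\ge1$ on $\Om$ and $w\ge a$ on $\{y\le T\}$. Hence $v$ is admissible in \eqref{problem}, and $\{v>0\}=\{u>0\}$ up to a null set.

Almost everywhere, $\nabla v=-a\,\nabla y$ on $\{\phi>0\}$ and $\nabla\phi=0$ on $\{\phi=0\}$, so that
\[
|\nabla u|^2-|\nabla v|^2=|\nabla\phi|^2-2\,a\,\nabla y\cdot\nabla\phi\,.
\]
Since $w$ is Lipschitz, $J_v$ and $J_\phi$ are contained in $J_u$ up to $\H^{n-1}$-null sets, and the traces of $v$ and $\phi$ on $J_u$ are $v^\pm=\min\{u^\pm,w\}$ and $\phi^\pm=u^\pm-v^\pm$. As $\phi$ has compact support, $D\phi(\R^n)=0$, and therefore
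\begin{equation}\label{bulk}
\int_{\R^n}\big(|\nabla u|^2-|\nabla v|^2\big)\ge\int_{\R^n}|\nabla\phi|^2-2\,a\int_{J_u}(\phi^++\phi^-)\,d\H^{n-1}\,.
\end{equation}
At points of $J_u$ where $\phi^\pm>0$ we have $y\le T$, and thus $v^\pm=w\ge a$. Consequently
\begin{equation}\label{jump}
(u^\pm)^2-(v^\pm)^2\ge2\,a\,\phi^\pm+(\phi^\pm)^2\qquad\mbox{$\H^{n-1}$-a.e.\ on $J_u$}\,.
\end{equation}
In particular, the last integral in \eqref{bulk} is finite. By \eqref{bulk}, \eqref{jump} and the minimality of $u$,
\[
0\ge\F_\Om(u)-\F_\Om(v)\ge\int_{\R^n}|\nabla\phi|^2+\int_{J_u}\big((\phi^+)^2+(\phi^-)^2\big)\,d\H^{n-1}\,.
\]
Hence $D\phi=0$, and so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hull}]
Let $y$ be as in Lemma \ref{lemma affine}, and let $T$ be the essential supremum of $y$ on $\{u>0\}$, which is finite by Theorem \ref{thm existence}. We claim that $T\le d$.

Otherwise $1/(1+T)<\beta$, and we can pick $t\in(0,T)$ such that
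\[
1-\frac t{1+T}<\beta\,,\qquad\H^{n-1}\big(J_u\cap\{y=t\}\big)=0\,.
\]
By Lemma \ref{lemma affine}, $u<\beta$ a.e.\ in $\{y>t\}$. Lemma \ref{lemma cut}, with $D=\{y<t\}$ and $Z=\nabla y$, then gives $u=0$ a.e.\ in $\{y>t\}$. This contradicts the definition of $T$ and proves the claim.

We can thus apply Lemma \ref{lemma affine} with $d$ in place of $T$. Since $1+d=1/\beta$, we find
\begin{equation}\label{halfspace}
u\le1-\beta\,y\quad\mbox{a.e.\ in $\{y\le d\}$}\,,\qquad u=0\quad\mbox{a.e.\ in $\{y>d\}$}\,.
\end{equation}
Outside $\cl(\conv(\Om))$, the function $\rho$ is the supremum of countably many such functions $y$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm corner}}\label{section corner}

\begin{proof}[Proof of Theorem \ref{thm corner}]
We build a convex set $D\supset W$ whose boundary contains the edge of $W$, and whose curvature is exactly the one needed to apply Lemma \ref{lemma cut}.

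\medskip

\noindent{\it Step one}: We construct $D$. For $y\in[0,d]$ we have $1-\beta\,y\ge\beta$, and we define $k(y)\ge0$ and $\theta(y)\in[0,\pi/2)$ by
\[
k(y):=1-\frac{\beta^2}{(1-\beta\,y)^2}\,,\qquad
1-\cos\theta(y):=\int_y^dk=\frac{(1-\beta\,y-\beta)^2}{\beta\,(1-\beta\,y)}\,.
\]
The function $\theta$ is smooth on $[0,d]$, as one sees by solving for $\sin(\theta/2)$. It is positive on $[0,d)$, vanishes at $d$, and satisfies $\theta'\sin\theta=-k$. By \eqref{gamma} we have $\cos\theta(0)=\sin\gamma$, that is,
\begin{equation}\label{right angle}
\gamma+\theta(0)=\frac\pi2\,.
\end{equation}
Let $y(s)$ solve $y'=\sin\theta(y)$ with $y(0)=0$. Then $y(s)\in[0,d)$ for every $s\ge0$, and the angle $\omega(s):=\gamma+\theta(y(s))$ satisfies
\[
\omega'(s)=-k(y(s))\,,\qquad\gamma<\omega(s)\le\omega(0)=\frac\pi2\,.
\]
In the $(x_1,x_2)$-plane, consider the curve
\[
P(s):=\int_0^s\big(\cos\omega(t),\sin\omega(t)\big)\,dt\,,\qquad s\ge0\,.
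\]
Let $Y(x):=-x_1\sin\gamma+x_2\cos\gamma$ be the signed distance from the upper face of $W$. Since $(Y\circ P)'=\sin(\omega-\gamma)=y'$, we have
\begin{equation}\label{height}
Y(P(s))=y(s)\ge0\,.
\end{equation}
The curve $P$ is the graph $x_1=G(x_2)$ of a function $G\ge0$ on $[0,\infty)$, with $G'=\cot\omega$. By \eqref{right angle}, $G'(0)=0$, so the even extension of $G$ is of class $C^2$ on $\R$. We set
\[
D:=\{x\in\R^n:x_1>G(x_2)\}\,,\qquad Z(x):=\frac{-e_1+G'(x_2)\,e_2}{\sqrt{1+G'(x_2)^2}}\,.
\]
By \eqref{height} and by symmetry, $W\subset D\subset\{x_1>0\}$. The unit vector field $Z$ is of class $C^1$, and it is the outer normal to $D_t:=D-t\,e_1$ for every $t$. If $x_2=P_2(s)$, then $Z\cdot e_2=\cos\omega(s)$ and $P_2'(s)=\sin\omega(s)$, whence
\begin{equation}\label{div Z}
\Div Z(x)=-\omega'(s)=k(y(s))\,.
\end{equation}

\medskip

\noindent{\it Step two}: We conclude. Let $u$ be a minimizer, and let $x\notin\cl(D)$ with $x_2\ge0$. Then $(x_1,x_2)=P(s)-(\tau,0)$ for some $s\ge0$ and $\tau>0$, so that
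\[
Y(x)=y(s)+\tau\,\sin\gamma>y(s)\,.
\]
Since $Y\le0$ on $\Om$, \eqref{halfspace} gives $u(x)<1-\beta\,y(s)$ for a.e.\ such $x$. By \eqref{div Z},
\[
u(x)^2\,\big(1-\Div Z(x)\big)=\frac{\beta^2\,u(x)^2}{(1-\beta\,y(s))^2}<\beta^2\,.
\]
The same argument, with the lower face of $W$, applies when $x_2\le0$. For all but countably many $t>0$ we have $\H^{n-1}(J_u\cap\pa D_t)=0$, and Lemma \ref{lemma cut} shows that $u=0$ a.e.\ outside $D_t$. Letting $t\to0^+$, we find that $u=0$ a.e.\ outside $D$, and in particular in $\{x_1<0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{section main}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $(A,u)$ is a convex minimizer for $\Om$. We choose coordinates $(x,y)$ so that the vertex in the statement is the origin, the side of length $L$ is $S=(0,L)\times\{0\}$, and $\Om\subset\{y<0\}$. Set
\[
\sigma_L:=\sigma+\frac{2\,\pi\,(1-\beta)}L\,.
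\]
For $x\in(0,L)$ let $f(x):=\sup\{y:(x,y)\in A\}$. The function $f$ is concave and non-negative, and $f\le d$ by Theorem \ref{thm hull}. We write
\[
R:=\{0<x<L\,,\ 0<y<f(x)\}\,,\qquad\Gamma:=\{(x,f(x)):0<x<L\}\,,\qquad\theta:=\arctan f'\,,
\]
so that $\nu=(-\sin\theta,\cos\theta)$ is the outer normal to $A$ along $\Gamma$. We denote by $R_r$ and $\Gamma_r$ the parts of $R$ and $\Gamma$ where $x<r$, and by $\bar u(x)$ the trace of $u$ at $(x,f(x))$.

The polygon $\Om$ is contained in the wedge of opening $2\,\gamma$ that has vertex at the origin, lies in $\{y<0\}$, and has $S$ in its boundary. The axis of this wedge has direction $(\cos\gamma,-\sin\gamma)$. Thus Theorem \ref{thm corner} gives $A\subset\{y\le x\cot\gamma\}$, and in particular
\begin{equation}\label{pinned}
f(x)\le x\,\cot\gamma\,,\qquad A\cap\{x<L\,,\ y>0\}=R\,.
\end{equation}

\medskip

\noindent{\it Step one}: We bound the energy stored above $S$. For a.e.\ $x\in(0,L)$ let
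\[
E(x):=\int_0^{f(x)}\big(|\nabla u|^2+\beta^2\big)\,dy+\frac{\bar u(x)^2}{\cos\theta(x)}\,.
\]
We claim that
\begin{equation}\label{mean E}
\frac1L\int_0^LE(x)\,dx\le\sigma_L\,.
\end{equation}
Let $p$ be the perimeter of $\Om$ and $\rho=\dist(\cdot,\Om)$. We test \eqref{problem} with $(1-\beta\,\rho)\,1_{\{\rho<d\}}$, whose trace on $\{\rho=d\}$ equals $\beta$. Steiner's formulas give
\begin{equation}\label{upper bound}
m(\Om)\le2\,\beta^2\,(p\,d+\pi\,d^2)+\beta^2\,(p+2\,\pi\,d)=\sigma\,p+2\,\pi\,(1-\beta)\,.
\end{equation}
Next, we have $u(x,0)=1$, and so by \eqref{d sigma}, whenever $f(x)>0$,
\[
E\ge\frac{(1-\bar u)^2}f+\bar u^2+\beta^2f\ge\frac1{1+f}+\beta^2f\ge\sigma\,.
\]
If instead $f$ vanishes at some point of $(0,L)$, then $f\equiv0$ by concavity, and $E\equiv1\ge\sigma$. The same lower bound holds above each of the other sides of $\Om$. The half-strips erected on the open sides are pairwise disjoint, so \eqref{convex energy} yields
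\[
\int_0^LE+\sigma\,(p-L)\le m(\Om)\,.
\]
Together with \eqref{upper bound}, this proves \eqref{mean E}.

By \eqref{hp L} we have $\sigma_L<1$, which excludes $f\equiv0$. Hence $f>0$ on $(0,L)$, and by \eqref{pinned}
\[
f(0^+)=0\,,\qquad\alpha:=\theta(0^+)\in(0,\pi/2)\,,\qquad f(x)\le x\,\tan\alpha\,.
\]

\medskip

\noindent{\it Step two}: We record three Euler--Lagrange equations. Let $\phi\in H^1(R)$ vanish on $S$ and near $\{x=L\}$. By \eqref{pinned}, its extension by zero belongs to $H^1(A)$. Comparing $u$ with the truncation of $u+t\,\phi$ between $0$ and $1$, we get
\begin{equation}\label{EL outer}
\int_R\nabla u\cdot\nabla\phi+\int_\Gamma u\,\phi\,d\H^1=0\,.
\end{equation}

Now let $\xi,\zeta\in C_c^\infty(0,L)$, and set $X(x,y)=\chi(y)\,(\xi(x),y\,\zeta(x))$. Here $\chi\in C^\infty_c(\R)$ equals $1$ near $[0,d]$, and its support is so close to $[0,d]$ that the part of the support of $X$ lying in $\{y<0\}$ is contained in $\Om$. The flow $\Phi_t$ of $X$ preserves the line $\{y=0\}$, and hence maps $\Om$ onto itself. Thus $(u\,1_A)\circ\Phi_t^{-1}$ is admissible in \eqref{problem}. Differentiating its energy at $t=0$ we find
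\[
\int_R\Big(\big(|\nabla u|^2+\beta^2\big)\,\Div X-2\,\nabla u\cdot(\nabla X)\nabla u\Big)+\int_\Gamma u^2\,{\rm div}^\Gamma X\,d\H^1=0\,,
\]
where ${\rm div}^\Gamma$ is the tangential divergence.

Taking $\zeta=0$, we obtain $\int_0^LN\,\xi'=0$ for every $\xi$, where
\begin{equation}\label{def N}
N(x):=\int_0^{f(x)}\big(u_y^2-u_x^2+\beta^2\big)\,dy+\bar u(x)^2\cos\theta(x)\,.
\end{equation}
So $N$ is a.e.\ equal to a constant; it is the analog of the path-independent integral of fracture mechanics \cite{Rice}. Since $N\le E$, \eqref{mean E} gives
\begin{equation}\label{N bound}
N\le\sigma_L\,.
\end{equation}
Taking $\xi=0$ instead, we obtain
\begin{equation}\label{EL vertical}
\int_R\Big(\big(u_x^2-u_y^2+\beta^2\big)\,\zeta-2\,y\,\zeta'\,u_x\,u_y\Big)+\int_0^L\bar u^2\,\sin\theta\,(\zeta f)'\,dx=0\,.
\end{equation}

\medskip

\noindent{\it Step three}: We expand $u$ at the vertex. Let $a:=1/\cos\alpha$ and $v:=u-1+a\,y$. We prove that, as $r\to0^+$,
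\begin{equation}\label{expansion}
\|v\|_{L^\infty(R_r)}={\rm o}(r)\,,\qquad\int_{R_r}|\nabla v|^2={\rm o}(r^2)\,.
\end{equation}
The function $v$ is bounded and vanishes on $S$. By \eqref{EL outer} and the divergence theorem, for the same test functions $\phi$,
\begin{equation}\label{eq v}
\int_R\nabla v\cdot\nabla\phi+\int_\Gamma v\,\phi\,d\H^1=\int_\Gamma g\,\phi\,d\H^1\,,\qquad g:=a\,\cos\theta-1+a\,y\,.
\end{equation}
By the choice of $a$, the datum $g$ tends to $0$ at the origin.

In polar coordinates $(\varrho,\varphi)$ we have $R\subset\{0<\varphi<\alpha\}$. Fix $\lambda>1$ with $\lambda\,\alpha<\pi/2$, and consider the harmonic function
\[
\psi:=\varrho^\lambda\,\cos\big(\lambda\,(\alpha-\varphi)\big)\,.
\]
It is of class $C^1$ on $\cl(R)$, where it satisfies $\psi\ge\varrho^\lambda\cos(\lambda\,\alpha)$. At a.e.\ point of $\Gamma$ where $0\le\theta\le\alpha$, we also have
\[
\pa_\nu\psi=\lambda\,\varrho^{\lambda-1}\,\sin\big(\lambda\,\alpha-(\lambda-1)\,\varphi-\theta\big)\ge0\,.
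\]
Given $\e>0$, choose $\delta\in(0,L)$ so that $|g|\le\e$ and $0\le\theta\le\alpha$ a.e.\ on $\Gamma\cap B_\delta$. Then choose $M$ so large that the harmonic function
\[
w:=\e\,a\,y+M\,\psi
\]
exceeds $\|v\|_{L^\infty(R)}$ on $\cl(R)\cap\pa B_\delta$. We have $w\ge0$ on $\cl(R)$, and
\[
\pa_\nu w+w\ge\e\,a\,\cos\theta\ge\e\qquad\mbox{a.e.\ on $\Gamma\cap B_\delta$}\,.
\]
For either choice of sign, $\phi:=1_{B_\delta}\max\{\pm v-w,0\}$ vanishes on $S$ and near $\pa B_\delta$, so it is admissible in \eqref{eq v}. Subtracting Green's formula for $w$, we get
\[
\int_R|\nabla\phi|^2+\int_\Gamma\phi^2\,d\H^1=\int_\Gamma\big(\pm g-\pa_\nu w-w\big)\,\phi\,d\H^1\le0\,.
\]
Hence $\phi=0$, that is, $|v|\le w\le\e\,a\,\varrho+M\,\varrho^\lambda$ in $R\cap B_\delta$. Since $\lambda>1$ and $\e$ is arbitrary, the first estimate in \eqref{expansion} follows. The same bound then holds for the trace of $v$ on $\Gamma_r$.

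For the second estimate, let $\eta=\eta(x)$ be a cut-off function with values in $[0,1]$, equal to $1$ for $x\le r$ and to $0$ for $x\ge2\,r$, with $|\eta'|\le2/r$. Testing \eqref{eq v} with $\eta^2v$ and using Young's inequality, we find
\[
\int_{R_r}|\nabla v|^2\le\frac{16}{r^2}\int_{R_{2r}}v^2+2\int_{\Gamma_{2r}}|g|\,|v|\,d\H^1\,.
\]
The right-hand side is ${\rm o}(r^2)$, because $|R_{2r}|={\rm O}(r^2)$ and $\H^1(\Gamma_{2r})={\rm O}(r)$.

\medskip

\noindent{\it Step four}: We show that
\begin{equation}\label{angle large}
\cos\alpha\le\sigma_L\,.
\end{equation}
Average \eqref{def N} over $(0,r)$. By \eqref{expansion}, the bulk term contributes ${\rm O}(r)$, while $\bar u^2\cos\theta\to\cos\alpha$ as $x\to0^+$. Thus $N=\cos\alpha$, and \eqref{angle large} follows from \eqref{N bound}.

\medskip

\noindent{\it Step five}: We show that
\begin{equation}\label{angle small}
\tan^2\alpha\le1-\beta^2\,.
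\end{equation}
Fix $\zeta_0\in C^\infty_c(0,1)$, non-negative and not identically zero, and use \eqref{EL vertical} with $\zeta(x)=\zeta_0(x/r)$. As $r\to0^+$,
\[
I_r:=\int_R\zeta=\int_0^L\zeta\,f\,dx=\big(c+{\rm o}(1)\big)\,r^2\qquad\mbox{for some $c>0$}\,.
\]
The functions $\zeta$, $y\,\zeta'$ and $(\zeta f)'$ are bounded uniformly in $r$ on $R$. Since $\nabla u=(0,-a)+\nabla v$, \eqref{expansion} gives
\begin{equation}\label{first term}
\int_R\Big(\big(u_x^2-u_y^2+\beta^2\big)\,\zeta-2\,y\,\zeta'\,u_x\,u_y\Big)=(\beta^2-a^2)\,I_r+{\rm o}(r^2)\,.
\end{equation}
On $(0,r)$ we have $\bar u^2=1-2\,a\,f+{\rm o}(r)$ and $\theta=\alpha+{\rm o}(1)$, so that
\[
\int_0^L\bar u^2\,\sin\theta\,(\zeta f)'\,dx=\int_0^L\sin\theta\,(\zeta f)'\,dx-2\,a\,\sin\alpha\int_0^Lf\,(\zeta f)'\,dx+{\rm o}(r^2)\,.
\]
By the convexity of $A$, the function $\sin\theta$ is non-increasing. As $\zeta f$ is non-negative and compactly supported, the first integral on the right is non-negative. For the second one, an integration by parts gives
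\[
-\int_0^Lf\,(\zeta f)'\,dx=\int_0^Lf'\,\zeta f\,dx=\big(\tan\alpha+{\rm o}(1)\big)\,I_r\,.
\]
Recalling that $a\,\sin\alpha=\tan\alpha$, we arrive at
\begin{equation}\label{second term}
\int_0^L\bar u^2\,\sin\theta\,(\zeta f)'\,dx\ge2\,\tan^2\alpha\;I_r+{\rm o}(r^2)\,.
\end{equation}
We insert \eqref{first term} and \eqref{second term} into \eqref{EL vertical}, divide by $I_r$, and let $r\to0^+$. This yields $\beta^2-a^2+2\tan^2\alpha\le0$, which is \eqref{angle small} because $a^2=1+\tan^2\alpha$.

\medskip

Finally, \eqref{angle small} is equivalent to $\cos\alpha\ge(2-\beta^2)^{-1/2}$. By \eqref{angle large} we get $\sigma_L\ge(2-\beta^2)^{-1/2}$, in contradiction with \eqref{hp L}.
\end{proof}

\begin{remark}[Optimality of $d$]\label{rmk sharp}
Let $\Om$ be a convex polygon of perimeter $p$, and suppose that a minimizer $u$ vanishes a.e.\ at distance larger than $d'<d$ from $\Om$. On a.e.\ outer normal ray issuing from a side, $u$ is a one-dimensional $SBV$ function, and its first jump or zero occurs at some distance $t\in[0,d']$. The energy of this slice is then at least
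\[
\frac1{1+t}+\beta^2\,t\ge\frac1{1+d'}+\beta^2\,d'=:\sigma'>\sigma\,.
\]
Hence $m(\Om)\ge\sigma'\,p$, which contradicts \eqref{upper bound} when $p$ is large. So $d$ cannot be replaced by a smaller constant in Theorem \ref{thm hull}.
\end{remark}

\section{Removing the corners}\label{section smooth}

We finish by showing that the failure of convexity survives small perturbations of the conductor, so that it does not depend on $\pa\Om$ being singular.

\begin{theorem}\label{thm smooth}
For every $\beta\in(0,1)$, the convex conductors $\Om\subset\R^2$ that have no convex minimizer form an open subset, in the Hausdorff distance, of the family of all convex conductors. In particular, for every $\beta\in(\beta_0,\beta_1)$ there is a conductor bounded by a real analytic curve of positive curvature that has no convex minimizer.
\end{theorem}

\begin{proof}
Let $\Om_j\to\Om$ be convex conductors, and let $(A_j,u_j)$ be a convex minimizer for $\Om_j$. We need to produce a convex minimizer for $\Om$.

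We may assume that $0\in\Om$, so that $\Om_j\subset t_j\,\Om$ for some $t_j\ge1$ with $t_j\to1$. Dilating a minimizer for $\Om$ by the factor $t_j$, we get
\[
m(\Om_j)+\beta^2\,|\Om_j|\le t_j^2\,\big(m(\Om)+\beta^2\,|\Om|\big)\,,
\]
and therefore $\limsup_jm(\Om_j)\le m(\Om)$.

By Theorem \ref{thm hull} the sets $A_j$ are uniformly bounded. Up to a subsequence, they converge in the Hausdorff distance to an open convex set $A\supset\Om$, and every compact subset of $A$ is eventually contained in $A_j$. By \eqref{convex energy} and Rellich's theorem, along a further subsequence there is $u\in H^1(A)$, with $0\le u\le1$ and $u=1$ on $\Om$, such that
\[
u_j\,1_{A_j}\to u\,1_A\,,\qquad1_{A_j}\nabla u_j\rightharpoonup1_A\nabla u\qquad\mbox{in $L^2(\R^2)$}\,.
\]
If $Z\in C^1(\R^2;\R^2)$ and $|Z|\le1$, then
\[
\int_{\pa A_j}u_j^2\,d\H^1\ge\int_{A_j}\Div(u_j^2\,Z)\longrightarrow\int_A\Div(u^2\,Z)=\int_{\pa A}u^2\,Z\cdot\nu_A\,d\H^1\,.
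\]
Taking the supremum over $Z$, we see that the boundary term in \eqref{convex energy} is lower semicontinuous along the sequence. So is the Dirichlet integral, and $|A_j\setminus\Om_j|\to|A\setminus\Om|$. Hence
\[
m(\Om)\le\F_\Om(u\,1_A)\le\int_A|\nabla u|^2+\int_{\pa A}u^2\,d\H^1+\beta^2\,|A\setminus\Om|\le\liminf_{j\to\infty}m(\Om_j)\le m(\Om)\,.
\]
All these inequalities are thus equalities, and the second one forces $u>0$ a.e.\ in $A$. So $(A,u)$ is a convex minimizer for $\Om$.

For the last assertion, take a long and thin triangle to which Theorem \ref{thm main} applies, and approximate it by convex bodies with real analytic boundary and positive curvature; see \cite[Section 3.4]{Sch}.
\end{proof}

\end{document}
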